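\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tsigma}{\widetilde{\sigma}}
\newcommand{\Spinc}{Spin\textsuperscript{c}}

\begin{document}

\title[A residue proof of the surgery formula]{A residue proof of the
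surgery formula for Seiberg--Witten invariants of negative definite
plumbed 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the surgery formula of Braun and N\'emethi for
the Seiberg--Witten invariants of negative definite plumbed rational
homology \(3\)-spheres. The formula is the residue theorem for one
differential on a curve of characters. The trivial character contributes
the Casson--Walker invariants and the Chern classes, and the other
characters contribute the torsions.
\end{abstract}

\maketitle

\section{Introduction}

Braun and N\'emethi \cite{BN}, guided by Okuma's recursion for the
geometric genus \cite{Ok}, determined how the Seiberg--Witten invariant of
a negative definite plumbed \(3\)-manifold changes when a vertex of the
graph is deleted. In this article we derive their formula from the residue
theorem in one variable. The statement needs the following notations.

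Let \(\Gamma\) be a negative definite plumbing tree of spheres, with vertex
set \(\cV\). A vertex \(w\) has Euler number \(b_w\) and degree
\(\delta_w\). The plumbed \(4\)-manifold is \(\widetilde X(\Gamma)\), and
its boundary \(\Sigma\) is a rational homology sphere.

The lattice \(L=H_2(\widetilde X(\Gamma);\Z)\) has the classes \(E_w\) of
the spheres as a basis. Using the intersection form \((\cdot,\cdot)\), we
view \(L'=H^2(\widetilde X(\Gamma);\Z)\) as the dual lattice inside
\(L\otimes\Q\), with dual basis \(E_w^*\); thus \((E_w^*,E_w)=1\). Put
\(H=L'/L\), \(\widehat H=\Hom(H,\C^*)\), \(d=|H|\) and
\(a_{uw}=-d\,(E_u^*,E_w^*)\in\Z_{>0}\).

The canonical \Spinc{} structure \(\tsigma_{\can}\) of
\(\widetilde X(\Gamma)\) is given by
\((c_1(\tsigma_{\can}),E_w)=b_w+2\) for all \(w\). Any other one is
\(\tsigma=l'*\tsigma_{\can}\) for a unique \(l'\in L'\), and
\(c_1(\tsigma)=c_1(\tsigma_{\can})+2l'\). If \(\sigma\) is the restriction
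of \(\tsigma\) to \(\Sigma\), and \(v\in\cV\), set
\begin{equation}\label{eq:H}
\cH_{\sigma,v}(t)=\frac1d\sum_{\rho\in\widehat H}\rho([l'])^{-1}
\prod_{w\in\cV}\bigl(1-\rho([E_w^*])\,t^{a_{vw}}\bigr)^{\delta_w-2}.
\end{equation}
For a rational function \(F\), we denote by \(F^{\pol}\) the polynomial
such that \(F-F^{\pol}\) vanishes at infinity.

\begin{theorem}[Braun--N\'emethi \cite{BN}]\label{thm:main}
Fix \(v\in\cV\), and let \(\Gamma_i\) be the components of
\(\Gamma\setminus v\), with vertex sets \(\cV_i\) and \(3\)-manifolds
\(\Sigma_i\). Suppose that \(\tsigma=l'*\tsigma_{\can}\) satisfies
\begin{equation}\label{eq:range}
-1<(l',E_v^*)\le 0 .
\end{equation}
Write \(\sigma\), \(\tsigma_i\), \(\sigma_i\) for its restrictions to
\(\Sigma\), \(\widetilde X(\Gamma_i)\), \(\Sigma_i\). Then
\begin{equation}\label{eq:main}
\sw_\sigma(\Sigma)+\frac{c_1(\tsigma)^2+|\cV|}{8}
=-\cH^{\pol}_{\sigma,v}(1)
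+\sum_i\Bigl(\sw_{\sigma_i}(\Sigma_i)
+\frac{c_1(\tsigma_i)^2+|\cV_i|}{8}\Bigr).
\end{equation}
\end{theorem}

\begin{remark}
The theorem was later revisited by L\'aszl\'o and Szil\'agyi \cite{LSz},
and extended to the deletion of several vertices by L\'aszl\'o, Nagy and
N\'emethi \cite{LNN}. Both articles prove recursions for counting
functions, and pass to the Seiberg--Witten invariant through N\'emethi's
theorem \cite[Theorem~A]{N11}. That theorem is itself deduced in
\cite{N11} from (\ref{thm:main}). Hence the argument to compare ours with
is the original one, and we use none of these later results.
\end{remark}

Our starting point is the same as that of \cite{BN}: Nicolaescu's theorem,
and the plumbing formulas for the Casson--Walker invariant and the
Reidemeister--Turaev torsion. They are stated in (\ref{ss:quoted}). From
them we go on as follows. The number \(\cH^{\pol}_{\sigma,v}(1)\) is the
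sum of the residues of one differential on a curve \(Y\), which contains
the character groups of \(\Sigma\) and of all the \(\Sigma_i\). At a
non-trivial character of one of these manifolds, the residue is, up to
sign, the corresponding term of its torsion.

The difficulty lies in the characters which belong to both \(\Sigma\) and
some \(\Sigma_i\). In \cite{BN} they are handled by writing three limits as
products of determinants of subgraphs, and comparing these through an
identity of Neumann and Wahl \cite[Lemma~12.7]{NW}. We move the curve
slightly instead. The pole then splits into two, and their residues are the
very expressions whose limits give the two torsion terms, so nothing has to
be evaluated. The determinant calculus of \cite[\S4]{BN} is replaced by
Cramer's rule for a diagonal entry. The classification of characters by the
subgraph on which they are trivial is replaced by one short induction,
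(\ref{lem:branch}). The partial fractions and the explicit sums over roots
of unity are not needed.

\begin{remark}
Several ingredients have earlier sources. The points of \(Y\) are the
pseudo-characters of \cite{BN}, where their poles are already related to
the torsions of the \(\Sigma_i\). The identity \eqref{eq:proj}, and its
application to \(c_1^2\) and to the Casson--Walker invariant, also come
from \cite{BN}; we include the proofs. Lemma~(\ref{lem:branch}) is an
equivariant form of familiar properties of Alexander polynomials of graph
knots \cite{EN}; compare \cite[A.7]{NN}. Factorizations like
\eqref{eq:path} are used in \cite{LSz}. A surgery formula for the torsion
along general knots is discussed in \cite[\S3.3]{Nic}. The overall scheme
imitates the classical contour integral proof of Dedekind reciprocity
\cite{RG}.
\end{remark}

After the preliminaries of \S\ref{sec:prelim} and \S\ref{sec:branch}, the
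theorem is reduced in \S\ref{sec:res} to three residue formulas. Two of
them are proved there, and the third in \S\ref{sec:tors}. The splitting of
a pole is illustrated in \S\ref{sec:ex}.

\section{Preliminaries and notations.}\label{sec:prelim}

\subsection{Notations regarding characters.}

For a subgraph \(B\), let \(\det B\) be the determinant of the negative of
its intersection matrix, with \(\det\emptyset=1\). Thus \(d=\det\Gamma\).
Put \(g_{uw}=-(E_u^*,E_w^*)\). These are the entries of the inverse of the
negative of the intersection matrix. As for any connected negative definite
graph, they are all positive \cite[\S20]{EN}.

A character \(\psi\in\Hom(L',\C^*)\) has coordinates
\(\psi_w=\psi(E_w^*)\). Since \(E_w=b_wE_w^*+\sum_{u\sim w}E_u^*\), where
\(\sim\) denotes adjacency,
\begin{equation}\label{eq:rel}
\psi(E_w)=\psi_w^{\,b_w}\prod_{u\sim w}\psi_u .
\end{equation}
The group \(\widehat H\) is defined by the equations \(\psi(E_w)=1\),
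\(w\in\cV\). For \(x\in L\otimes\C\), let \(e^x\) be the character
\(y\mapsto\exp(-(x,y))\). Multiplication by \(e^{sE_u^*}\) multiplies each
\(\psi_w\) by \(e^{g_{uw}s}\) and \(\psi(E_u)\) by \(e^{-s}\), and does not
change \(\psi(E_w)\) for \(w\ne u\).

With \(l'\) fixed, consider the rational function
\begin{equation}\label{eq:Z}
Z(\psi)=\psi(l')^{-1}\prod_{w\in\cV}(1-\psi_w)^{\delta_w-2}.
\end{equation}
Because \(g_{uw}>0\), no factor vanishes identically along
\(s\mapsto\psi e^{sE_u^*}\).

\subsection{The Seiberg--Witten invariant.}\label{ss:quoted}

We quote three results, with the sign conventions of \cite{BN}. They hold
for every negative definite tree and every \(l'\). By Nicolaescu
\cite[Theorem~2.4]{Nic},
\begin{equation}\label{eq:sw}
\sw_\sigma(\Sigma)=\frac{\lambda(\Sigma)}{d}-\cT_\sigma(\Sigma),
\end{equation}
where \(\lambda\) is the Casson--Walker invariant in the normalization of
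\cite{Les}, and \(\cT_\sigma(\Sigma)\) is the coefficient of the neutral
element in the Reidemeister--Turaev torsion. By Ratiu \cite{Ra} (see also
\cite[\S5]{NN}),
\begin{equation}\label{eq:CW}
24\,\frac{\lambda(\Sigma)}{d}
=\sum_{w\in\cV}\bigl((\delta_w-2)(E_w^*)^2-b_w-3\bigr).
\end{equation}
By N\'emethi and Nicolaescu \cite[3.8, 5.7]{NN},
\begin{equation}\label{eq:T}
\cT_\sigma(\Sigma)=\frac1d\sum_{\rho\in\widehat H\setminus\{1\}}\tau(\rho),
\qquad
\tau(\rho)=\lim_{\eps\to0}Z\bigl(\rho\,e^{\eps E_u^*}\bigr),
\end{equation}
where \(u\) is any vertex with \(\rho_u\ne1\). (The limit is usually
written in the variable \(t=e^{\eps/d}\). The factor \(\psi(l')^{-1}\) of
\(Z\) tends to \(\rho([l'])^{-1}\).)

\subsection{Objects associated with the vertex \(v\).}

An index \(i\) marks the objects of \(\Gamma_i\), such as \(d_i\),
\(E^*_{w,i}\), \(g_{uw,i}\). Let \(v_i\in\cV_i\) be the neighbour of \(v\).
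Its degree drops by one in \(\Gamma_i\), and the other degrees do not
change. Cramer's rule gives
\begin{equation}\label{eq:cramer}
g_{vv}=\frac1d\prod_i d_i .
\end{equation}

The restriction \(R_i\colon L'\to L_i'\) sends \(E_w^*\) to \(E^*_{w,i}\)
for \(w\in\cV_i\), and to \(0\) otherwise. It takes
\(c_1(\tsigma_{\can})\) to the corresponding class of \(\Gamma_i\), so
\(\tsigma_i=R_i(l')*\tsigma_{\can,i}\). Accordingly, \(Z_i\) and \(\tau_i\)
are formed with \(R_i(l')\).

The group of pseudo-characters is
\[
Y=\{\psi\in\Hom(L',\C^*) : \psi(E_w)=1\text{ for all }w\ne v\}.
\]
It contains \(\widehat H\). Via composition with \(R_i\), it also contains
\(\widehat H_i\), as the set of those \(\psi\in Y\) whose coordinates
outside \(\Gamma_i\) are all \(1\). The homomorphism
\[
z\colon Y\to\C^*,\qquad z(\psi)=\psi(E_v)^{-1},
\]
has kernel \(\widehat H\) and satisfies \(z(\psi e^{sE_v^*})=z(\psi)e^s\).
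So \(Y\) is a smooth curve with local parameter \(s\), and \(z\) is an
unramified covering of degree \(d\).

\section{Identities about branches and restrictions.}\label{sec:branch}

\subsection{Branches.}

A \emph{branch} at a vertex \(p\) is a component \(B\) of
\(\Gamma\setminus p\). Its \emph{root} \(r\) is its vertex adjacent to
\(p\). Let \(Y_B\) be the set of tuples \((\psi_w)_{w\in B\cup\{p\}}\) of
non-zero complex numbers for which the right hand side of \eqref{eq:rel}
equals \(1\) for all \(w\in B\).

These equations are linear in logarithmic coordinates. Solving them, we see
that \(Y_B\) is a smooth curve, parametrized near any point \(\psi\) by
\(s\mapsto(\psi_we^{m_ws})_w\). Here \(m_p=1\), and \((m_w)_{w\in B}\) is
the \(r\)-th column of the inverse of the negative of the intersection
matrix of \(B\). Every \(m_w\) is positive, so \(1-\psi_w\) has only simple
zeros on \(Y_B\). By Cramer's rule, \(m_r=\det(B\setminus r)/\det B\).
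With the degrees taken in \(\Gamma\), put
\[
\Delta_B=(1-\psi_p)\prod_{w\in B}(1-\psi_w)^{\delta_w-2}.
\]

\begin{lemma}\label{lem:branch}
The function \(\Delta_B\) is holomorphic on \(Y_B\). At a point with
\(\psi_p=1\), its value is \(\det B\) if \(\psi_w=1\) for all \(w\in B\),
and \(0\) otherwise.
\end{lemma}

\begin{proof}
We use induction on the size of \(B\). The components \(B_j\) of
\(B\setminus r\) are branches at \(r\). There are \(\delta_r-1\ge0\) of
them, hence
\[
\Delta_B=(1-\psi_p)\cdot\frac{\prod_j\Delta_{B_j}}{1-\psi_r}.
\]
Suppose that \(\psi\) is not identically \(1\) on \(B\). Then the fraction
is holomorphic at \(\psi\). Indeed, either \(\psi_r\ne1\), or some
\(\Delta_{B_j}\) vanishes at \(\psi\) and cancels the simple zero of the
denominator. Both claims follow at such a point.

If \(\psi\) is identically \(1\) on \(B\), the equation at \(r\) forces
\(\psi_p=1\). The quotient \((1-e^s)/(1-e^{m_rs})\) is holomorphic at
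\(s=0\) with value \(1/m_r\). So \(\Delta_B\) is holomorphic at \(\psi\),
with value \(\prod_j\det B_j/m_r=\det B\).
\end{proof}

Now take a vertex \(u\), possibly equal to \(v\), and delete from
\(\Gamma\) the path joining \(u\) and \(v\), ends included. The remaining
components \(B\) are branches at vertices of the path. The number of those
at \(w\) is \(\delta_w-2\), plus one if \(w=u\), plus one if \(w=v\).
Therefore
\begin{equation}\label{eq:path}
Z(\psi)=\psi(l')^{-1}\,\frac{\prod_B\Delta_B(\psi)}{(1-\psi_u)(1-\psi_v)} .
\end{equation}

\subsection{Restrictions.}

The space \(L\otimes\Q\) is the orthogonal direct sum of the subspaces
\(L_i\otimes\Q\) and the line \(\Q E_v^*\). Since
\((R_ix,E_w)=(x,E_w)\) for \(w\in\cV_i\), the map \(R_i\) is the orthogonal
projection to \(L_i\otimes\Q\). Hence, for all \(x\in L'\),
\begin{equation}\label{eq:proj}
D(x)\coloneqq x^2-\sum_i(R_ix)^2=-\frac{(x,E_v^*)^2}{g_{vv}} .
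\end{equation}

\section{Residue formulas. Proof of Theorem (\ref{thm:main}).}
\label{sec:res}

For \(\varphi\in Y\) define
\[
\res(\varphi)=\frac1d\,\Res_{s=0}\,\Omega\bigl(\varphi e^{sE_v^*}\bigr)\,ds,
\qquad\text{where}\quad
\Omega(\psi)=\frac{Z(\psi)}{1-\psi(E_v)} .
\]
Extend \(\tau\) and \(\tau_i\) to \(Y\setminus\{1\}\) by zero outside
\(\widehat H\) and \(\widehat H_i\), respectively. Write
\(c=c_1(\tsigma)\), so that \(R_ic=c_1(\tsigma_i)\).

\begin{proposition}\label{prop:res}
Under the assumptions of (\ref{thm:main}), the function \(\res\) has finite
support, and
\begin{align}
\sum_{\varphi\in Y}\res(\varphi)&=\cH^{\pol}_{\sigma,v}(1),
\label{eq:sum}\\
\res(1)&=-\frac{\lambda(\Sigma)}{d}+\sum_i\frac{\lambda(\Sigma_i)}{d_i}
-\frac{D(c)+1}{8},\label{eq:triv}\\
\res(\varphi)&=\frac{\tau(\varphi)}{d}-\sum_i\frac{\tau_i(\varphi)}{d_i}
\qquad(\varphi\ne1).\label{eq:nontriv}
\end{align}
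\end{proposition}

The theorem follows at once. By \eqref{eq:T}, the residues
\eqref{eq:nontriv} add up to
\(\cT_\sigma(\Sigma)-\sum_i\cT_{\sigma_i}(\Sigma_i)\). Adding
\eqref{eq:triv}, and using \eqref{eq:sum} and \eqref{eq:sw}, we get
\[
\cH^{\pol}_{\sigma,v}(1)
=-\sw_\sigma(\Sigma)+\sum_i\sw_{\sigma_i}(\Sigma_i)-\frac{D(c)+1}{8}.
\]
This is \eqref{eq:main}, because \(|\cV|-\sum_i|\cV_i|=1\).

\begin{proof}[Proof of \eqref{eq:sum}]
Write \((l',E_v^*)=-q/d\). Then \(q\) is an integer, and \(0\le q<d\) by
\eqref{eq:range}. Let \(F(z)\) be the average of \(Z\) over the fibre of
\(Y\) above \(z\). For \(t=e^{s/d}\), the fibre above \(t^d\) consists of
the points \(\rho e^{sE_v^*}\) with \(\rho\in\widehat H\). Comparing
\eqref{eq:H} with \eqref{eq:Z}, we find
\[
\cH_{\sigma,v}(t)=t^qF(t^d).
\]
In particular \(F\) is rational. It has no pole at \(0\), since
\(\cH_{\sigma,v}\) has none and \(q<d\). As \(0\le q<d\), we also have
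\(\cH^{\pol}_{\sigma,v}(t)=t^qF^{\pol}(t^d)\).

The function \((F-F^{\pol})/(z-1)\) is \(O(z^{-2})\) at infinity, so its
residues in \(\C\) have sum \(0\). Thus the residues of
\(F(z)\,dz/(z-1)\) in \(\C^*\) have sum
\(F^{\pol}(1)=\cH^{\pol}_{\sigma,v}(1)\). By the definition of \(F\), this
is \(1/d\) times the sum of the residues of \(Z\,dz/(z-1)\) at its finitely
many poles on \(Y\). Finally, in the local parameter \(s\) one has
\(dz/(z-1)=ds/(1-\psi(E_v))\).
\end{proof}

\begin{proof}[Proof of \eqref{eq:triv}]
Pairing with each \(E_w\) shows that
\(c=2l'+\sum_wE_w-\sum_w(\delta_w-2)E_w^*\). Hence
\[
\kappa\coloneqq(c,E_v^*)=2(l',E_v^*)+1+\sum_w(\delta_w-2)g_{vw}.
\]
Write \(1-e^y=-y\,e^{y/2}S(y)\), where
\(S(y)=\frac{\sinh(y/2)}{y/2}=1+\frac{y^2}{24}+O(y^4)\). As
\(\sum_w(\delta_w-2)=-2\), we obtain
\[
\Omega\bigl(e^{sE_v^*}\bigr)
=\frac{C}{s^3}\,e^{\kappa s/2}\,
\frac{\prod_wS(g_{vw}s)^{\delta_w-2}}{S(s)},
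\qquad C=\lim_{s\to0}s^2Z\bigl(e^{sE_v^*}\bigr).
\]
By \eqref{eq:path} with \(u=v\), Lemma~(\ref{lem:branch}) and
\eqref{eq:cramer}, the constant is \(C=\prod_id_i/g_{vv}^2=d/g_{vv}\). We
read off the residue, and then apply \eqref{eq:proj} to \(c\), \(E_w^*\)
and \(E_v\):
\begin{equation}\label{eq:res1}
\begin{split}
\res(1)&=\frac1{g_{vv}}\Bigl(\frac{\kappa^2}{8}
+\frac{\sum_w(\delta_w-2)g_{vw}^2-1}{24}\Bigr)\\
&=-\frac{D(c)}8-\frac{\sum_w(\delta_w-2)D(E_w^*)-D(E_v)}{24}.
\end{split}
\end{equation}
On the other hand, subtract the formulas \eqref{eq:CW} of the \(\Gamma_i\)
from that of \(\Gamma\). Taking into account the change in the degrees of
the \(v_i\), we get
\[
24\Bigl(\frac{\lambda(\Sigma)}d-\sum_i\frac{\lambda(\Sigma_i)}{d_i}\Bigr)
=\sum_w(\delta_w-2)D(E_w^*)+\sum_i(E^*_{v_i,i})^2-b_v-3 .
\]
Since \(R_iE_v=E^*_{v_i,i}\), we have
\(\sum_i(E^*_{v_i,i})^2-b_v=-D(E_v)\). Substitution in \eqref{eq:res1}
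gives \eqref{eq:triv}.
\end{proof}

\section{Proof of (\ref{eq:nontriv}).}\label{sec:tors}

Fix \(\varphi\in Y\setminus\{1\}\). If \(\varphi_v\ne1\), then \(\varphi\)
lies in no \(\widehat H_i\). By \eqref{eq:path} with \(u=v\) and
Lemma~(\ref{lem:branch}), the function \(Z(\varphi e^{sE_v^*})\) is
holomorphic at \(s=0\). The denominator \(1-\varphi(E_v)e^{-s}\) of
\(\Omega\) vanishes there only if \(\varphi\in\widehat H\), and then the
residue is \(\tau(\varphi)\), by \eqref{eq:T} with \(u=v\). This is the
claim.

From now on \(\varphi_v=1\). Choose a vertex \(u\) with
\(\varphi_u\ne1\), and let \(\Gamma_i\) be the component containing it.
Then \(\varphi\notin\widehat H_j\) for \(j\ne i\).

\subsection{Moving the curve.}

Consider the characters
\[
\psi=\psi(s,\eps)=\varphi\,e^{sE_v^*+\eps E_u^*}.
\]
They satisfy \(\psi(E_w)=1\) for \(w\ne u,v\). So they define points of
\(Y_B\) for every branch \(B\) in \eqref{eq:path}, and
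Lemma~(\ref{lem:branch}) gives
\[
\Omega(\psi)=\frac{A(s,\eps)}{(1-\psi(E_v))(1-\psi_v)}
=\frac{A(s,\eps)}
{\bigl(1-\varphi(E_v)e^{-s}\bigr)\bigl(1-e^{g_{vv}s+g_{uv}\eps}\bigr)}
\]
with \(A\) holomorphic near \((0,0)\). The integral of \(\Omega(\psi)\,ds\)
over a fixed small circle around \(s=0\) is continuous in \(\eps\) near
\(0\). Hence \(d\cdot\res(\varphi)\) is the limit, as \(\eps\to0\), of the
sum of the residues inside this circle. For small \(\eps\ne0\) the only
possible poles there are the two distinct points
\[
s=0\qquad\text{and}\qquad s=s_\eps\coloneqq-\eps\,g_{uv}/g_{vv},
\]
and each is at most simple.

\subsection{The pole \(s=0\).}

There is no pole unless \(\varphi(E_v)=1\), that is,
\(\varphi\in\widehat H\). In that case the residue is
\(Z(\varphi e^{\eps E_u^*})\). By \eqref{eq:T}, the limit of the residue is
\(\tau(\varphi)\) in both cases.

\subsection{The pole \(s=s_\eps\).}

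The vector \(x=s_\eps E_v^*+\eps E_u^*\) is orthogonal to \(E_v^*\), so it
is the sum of its projections \(R_jx\). That is, \(x=\eps E^*_{u,i}\). At
\(s=s_\eps\) we therefore have
\[
\psi_w=\varphi_w\quad(w\notin\cV_i),\qquad
\psi_w=\varphi_we^{\eps g_{uw,i}}\ne1\quad(w\in\cV_i).
\]
Group the factors of \(\Omega\) as
\[
\Omega(\psi)=
\Bigl(\psi(l')^{-1}\prod_{w\in\cV_i}(1-\psi_w)^{\delta_{w,i}-2}\Bigr)
\cdot\frac{1-\psi_{v_i}}{1-\psi(E_v)}
\cdot\prod_{j\ne i}\Delta_{\Gamma_j}(\psi)\cdot\frac1{1-\psi_v}.
\]
The first three factors are holomorphic at \(s_\eps\), and the last one has
residue \(-1/g_{vv}\). By Lemma~(\ref{lem:branch}), the third factor
vanishes at \(s_\eps\) unless \(\varphi\) is identically \(1\) on every
\(\Gamma_j\) with \(j\ne i\), that is, unless \(\varphi\in\widehat H_i\).

If \(\varphi\in\widehat H_i\), then at \(s_\eps\) all the coordinates of
\(\psi\) outside \(\Gamma_i\) are \(1\). So \(\psi\) factors through
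\(R_i\), and the first factor is \(Z_i(\varphi e^{\eps E^*_{u,i}})\). The
second is \(1\), by \eqref{eq:rel} at \(v\). The third is
\(\prod_{j\ne i}d_j\). By \eqref{eq:cramer}, the residue equals
\[
-\frac{d}{d_i}\,Z_i\bigl(\varphi e^{\eps E^*_{u,i}}\bigr).
\]
By \eqref{eq:T} for \(\Gamma_i\), the limit of the residue is
\(-(d/d_i)\,\tau_i(\varphi)\) in both cases.

Adding the two limits and dividing by \(d\), we obtain \eqref{eq:nontriv}.
This completes the proof of Proposition~(\ref{prop:res}) and of
Theorem~(\ref{thm:main}). \qed

\section{Example}\label{sec:ex}

Let \(\Gamma\) be the graph \(D_4\), with centre \(o\), ends \(v,u,u'\),
and all Euler numbers \(-2\). Take \(l'=0\). Then \(\Gamma_1=A_3\) and
\(d=d_1=4\). Moreover \(g_{ww}=g_{wo}=1\) for each end \(w\), and
\(g_{ww'}=1/2\) for distinct ends.

The character with \(\varphi_v=\varphi_o=1\) and
\(\varphi_u=\varphi_{u'}=-1\) belongs to both \(\widehat H\) and
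\(\widehat H_1\). To leading order at \((s,\eps)=(0,0)\),
\[
\Omega(\psi(s,\eps))\sim\frac14\cdot\frac{s+\eps}{s\,(s+\eps/2)}
=\frac{1/2}{s}-\frac{1/4}{s+\eps/2}.
\]
The two numerators are \(\tau(\varphi)=1/2\) and \(\tau_1(\varphi)=1/4\),
and \(\res(\varphi)=1/16\). The two other non-trivial elements of
\(\widehat H\) contribute \(1/8\) each, those of \(\widehat H_1\)
contribute \(-1/8\) each, and \eqref{eq:res1} gives \(\res(1)=-1/16\). The
total is \(0\), as it should be: every summand of \eqref{eq:H} has degree
\(-4\) here, so \(\cH^{\pol}_{\sigma,v}=0\).

\end{document}
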